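\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BDiff}{\mathrm{BDiff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\BHomeo}{\mathrm{BHomeo}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SWbb}{\mathbb{SW}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sign}{sign}

\title[A short proof of homological instability]{A short proof of homological instability for smooth 4-manifolds}
\author{Claude}
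\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konno and Lin showed that the homology of the moduli space of a simply-connected closed smooth 4-manifold never stabilizes, in any positive degree, under connected sum with $S^2\times S^2$. We give a short proof of the precise form of their theorem. The Seiberg--Witten characteristic class is defined through bordism, and both of the vanishing results it must satisfy come from one integral estimate. The 4-manifolds on which it is evaluated are obtained from a single Lefschetz fibration, and their basic classes are determined without a product formula or Floer homology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and setup}

Throughout, $S$ stands for $S^2\times S^2$, and $\mathring M$ for the complement of an open 4-disk in a closed 4-manifold $M$. Let $X$ be a simply-connected closed smooth 4-manifold and put $X_N=X\#NS$. We write $\Diff_\del(\mathring X_N)$ and $\Homeo_\del(\mathring X_N)$ for the topological groups of diffeomorphisms and of homeomorphisms supported in the interior. A superscript $\delta$ indicates the discrete topology.

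Attaching $(S^3\times[0,1])\#S$ to $\mathring X_N$ produces $\mathring X_{N+1}$. Extension by the identity gives the stabilization maps
\[
s_{N,*}:H_k(\BDiff_\del(\mathring X_N);\Z)\to H_k(\BDiff_\del(\mathring X_{N+1});\Z),
\]
and likewise maps $s^\delta_{N,*}$ for the discrete groups. In all other even dimensions the analogues of $s_{N,*}$ are isomorphisms for large $N$, by work of Harer \cite{Ha} and of Galatius and Randal-Williams \cite{GRW}.

\subsection{Homological instability}

Konno and Lin discovered that dimension 4 is an exception. The following is their main theorem \cite[Theorem 1.2]{KL}, and our purpose is to prove it more simply.

\begin{thm}[\textbf{Homological instability}]\label{thm:main}
Let $X$ be a simply-connected closed smooth 4-manifold and let $k>0$. For infinitely many $N$, the group $H_k(\BDiff_\del(\mathring X_N);\Z)$ contains an element $\alpha$ of order exactly $2$ such that:
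\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha$ maps to zero in $H_k(\BHomeo_\del(\mathring X_N);\Z)$;
\item $s_{N,*}(\alpha)=0$;
\item $\alpha$ is not in the image of $s_{N-1,*}\circ\dots\circ s_{N-k-1,*}$;
\item $\alpha$ lifts to an element $\alpha^\delta\in H_k(\BDiff_\del(\mathring X_N)^\delta;\Z)$ of order $2$ for which \textup{(b)} and \textup{(c)} hold with $s^\delta$ in place of $s$.
\end{enumerate}
\end{thm}

\subsection{Comparison with the original proof}

We keep the plan of \cite{KL}. The class $\alpha$ is the difference of two multiple mapping tori, built from homeomorphic 4-manifolds that become diffeomorphic after one stabilization. It is detected by counting Seiberg--Witten solutions over all $\spinc$ structures modulo conjugation. These ideas are due to Konno and Lin, but we use no result from their paper. The steps change as follows.

\begin{enumerate}[label=(\arabic*)]
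\item \emph{The characteristic class.} In \cite{KL} it is a cellular cocycle constructed from virtual neighborhoods for families. We count solutions only over closed manifolds, and classical bordism theory turns the count into a cohomology class.
\item \emph{Vanishing.} In \cite{KL}, vanishing under stabilization is proved by passing to limits on manifolds with cylindrical ends. A separate argument, which patches perturbations over cubes, removes the $\spinc$ structures moved by the monodromy. Both follow here from the estimate in Lemma~\ref{lem:neck}.
\item \emph{Torsion.} The relation $2\alpha^\delta=0$ is deduced in \cite{KL} from Thurston's simplicity theorem. We use instead an explicit diffeomorphism that is conjugate to its inverse.
\item \emph{Geography.} This is the largest saving. The manifolds of \cite{KL} are fiber sums of three kinds of blocks. Their invariants are computed by a product formula whose proof uses monopole Floer homology, its isomorphism with Heegaard Floer homology, and a calculation of the latter with twisted coefficients. We modify one Lefschetz fibration near $h$ of its fibers. For large $h$, the adjunction inequality and Taubes's inequality leave no room for a basic class other than the canonical class and its negative.
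\end{enumerate}

\subsection{Tools and related work}

Beyond classical 4-manifold topology and standard Seiberg--Witten theory, we quote two results. One is the gluing formula of Baraglia and Konno \cite{BK}, which is used in \cite{KL} at the same point. The other is the existence of Lefschetz fibrations of any signature, due to Baykur and Hamada \cite{BH}. It replaces the complex surfaces and symplectic manifolds that \cite{KL} takes from the literature, and we need no information about the basic classes of these fibrations.

Summing over $\spinc$ structures and twisting by conjugation go back to Ruberman \cite{Ru98,Ru01}. Lemma~\ref{lem:neck} adapts an estimate of Kronheimer and Mrowka \cite{KM}. The modification in (4) is a fiber sum with a surface bundle built from a fibered knot, an operation of Fintushel and Stern \cite{FS}. Restricting basic classes by tori and the dimension formula is a familiar technique \cite{FS,FPS}, and the last step of Proposition~\ref{pro:basic} parallels a theorem of Ozsv\'ath and Szab\'o on Lefschetz fibrations \cite{OS}. The cobordism in Lemma~\ref{lem:step} is Mandelbaum's \cite{Ma}; see also \cite{Go91,Bay}.

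Since \cite{KL} appeared, Konno \cite{K24} and Baraglia \cite{Ba} have proved infinite generation results for particular 4-manifolds, and Auckly and Ruberman \cite{AR} have found unstable families of infinite order. The survey \cite{K26} outlines the original proof of Theorem~\ref{thm:main}.

\subsection{Outline}

Section~\ref{sec:class} defines the characteristic class and proves that it is unstable. Section~\ref{sec:calc} evaluates it on multiple mapping tori. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from a statement on geography, which is proved in Section~\ref{sec:geo}. All 4-manifolds are oriented, and diffeomorphisms and homeomorphisms between them preserve orientation. For closed 4-manifolds we identify $H_2$ with $H^2$.

\section{The Seiberg--Witten characteristic class}\label{sec:class}

In this section $k>0$, and $M$ is a simply-connected closed smooth 4-manifold with $b^+(M)\ge k+2$.

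\subsection{Counting solutions modulo conjugation}

We identify a $\spinc$ structure on $M$ with its first Chern class, a characteristic element $c\in H^2(M;\Z)$. The formal dimension of its moduli space is
\[
d(c)=\tfrac14\bigl(c^2-2\chi(M)-3\sign(M)\bigr).
\]
Given a metric and a real self-dual 2-form $\eta$, the Seiberg--Witten equations are
\[
D_A\Phi=0,\qquad iF_A^+-\eta=q(\Phi),
\]
where $q$ is the usual quadratic map and $[iF_A]=2\pi c$. Integrating the Weitzenb\"ock formula bounds $\int|\Phi|^4$ by a constant times $\int(C|\eta|-\scal)|\Phi|^2$. By the Cauchy--Schwarz inequality, every solution therefore satisfies
\begin{equation}\label{eq:weitz}
\|iF_A^+-\eta\|_{L^2}^2\le C\int_M\max(0,\,C|\eta|-\scal)^2
\end{equation}
for a universal constant $C$, which we now fix. Recall also that a closed real 2-form $G$ satisfies
\begin{equation}\label{eq:closed}
\|G\|_{L^2}^2=2\|G^+\|_{L^2}^2-[G]^2.
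\end{equation}

Let $E\to B$ be a smooth oriented $M$-bundle over a compact manifold of dimension at most $k+1$. The set
\[
\widetilde B=\{(b,c)\mid b\in B,\ c\in H^2(E_b;\Z)\text{ characteristic},\ c\neq0,\ d(c)=-k\}
\]
is a covering space of $B$, with a free involution $(b,c)\mapsto(b,-c)$. An \emph{odd family of forms} assigns smoothly to each $(b,c)$ a 2-form $\eta(b,c)$ on $E_b$, uniformly bounded in the sup norm, with $\eta(b,-c)=-\eta(b,c)$.

Choose a fiberwise metric and an odd family $\eta$ of self-dual forms. Let $\mathcal M\to\widetilde B$ be the parameterized moduli space, whose fiber over $(b,c)$ consists of the gauge classes of solutions for $(E_b,c,\eta(b,c))$. No global $\spinc$ structure is needed, since two local choices differ by gauge transformations; see \cite[Section 2]{BK}.

Formulas \eqref{eq:weitz} and \eqref{eq:closed} bound $\|F_A\|_{L^2}$, and hence the norm of $c$, in terms of the metric and $\sup|\eta|$. Thus $\mathcal M$ lies over a compact subset of $\widetilde B$, and it is compact by the usual compactness theorem. Oddness does not restrict $\eta$ near any one point of $\widetilde B$, so the usual transversality theorem for families \cite{LL} applies as well. Since $b^+(M)>\dim B$, for generic $\eta$ there are no reducibles, and $\mathcal M$ is a compact manifold of dimension $\dim B-k$ whose boundary lies over $\del B$. Generic data over $\del B$ extend to generic data over $B$. Finally, charge conjugation is a free involution of $\mathcal M$ covering that of $\widetilde B$. We denote the quotients by $\mathcal M/\pm$ and $\widetilde B/\pm$.

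\begin{defi}
Let $B$ be closed of dimension $k$. For a component $U$ of $\widetilde B/\pm$, let $\SWbb(E,U)\in\Z/2$ be the number of points of $\mathcal M/\pm$ over $U$. Put $\SWbb(E)=\sum_U\SWbb(E,U)$.
\end{defi}

The sum is finite by compactness. The moduli space over $B\times[0,1]$ shows that each term is independent of the metric and of $\eta$. We may therefore compute different terms with different choices.

\subsection{From bordism to homology}

\begin{pro}\label{pro:class}
There is a homomorphism
\[
\SWbb:H_k(\BDiff^+(M);\Z/2)\to\Z/2
\]
which takes the value $\SWbb(E)$ on the class represented by a bundle $E$ over a closed $k$-manifold.
\end{pro}

\begin{proof}
Bundles over compact manifolds can be taken to be smooth. If $E$ extends over a compact $(k+1)$-manifold with boundary $B$, then $\mathcal M/\pm$ bounds a compact 1-manifold, so $\SWbb(E)=0$. Hence $\SWbb$ is a homomorphism on the unoriented bordism group $\mathfrak N_k(\BDiff^+(M))$.

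For any space $Z$, the map $\mathfrak N_k(Z)\to H_k(Z;\Z/2)$ is onto, and its kernel is spanned by maps of the form $B''\times B'\to B'\to Z$ with $B',B''$ closed and $\dim B'<k$ \cite[Section 17]{CF}. Over such a $B'$ the generic moduli space has negative dimension, so it is empty. Pulling the data back to $B''\times B'$, we see that $\SWbb$ vanishes on this kernel.
\end{proof}

We also apply $\SWbb$ to classes in $H_k(\BDiff_\del(\mathring M);\Z)$ and $H_k(\BDiff_\del(\mathring M)^\delta;\Z)$, by mapping them to $\BDiff^+(M)$ and reducing mod 2.

\subsection{Vanishing under stabilizations}

Let $E\to B$ be a bundle over a closed $k$-manifold. By a \emph{tube} in $E$ we mean a subbundle with fiber $\Sigma\times D^2$ and structure group contained in $O(3)\times O(2)$, where $\Sigma$ is the unit 2-sphere.

\begin{lem}\label{lem:neck}
Let $\Sigma_1\times D^2,\dots,\Sigma_m\times D^2$ be disjoint tubes in $E$, and let $U$ be a component of $\widetilde B/\pm$. Suppose that over $U$ there is an odd family $\nu$ of closed forms such that:
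\begin{enumerate}[label=\textup{(\roman*)}]
\item on each tube, $\nu(b,c)$ is the area form of $\Sigma_j$ times a number of absolute value at most $2/C$;
\item $c\cdot[\nu]$ is bounded;
\item $\sum_j\langle2\pi c-[\nu],\Sigma_j\rangle^2\ge\lambda$ for a constant $\lambda>0$.
\end{enumerate}
Then $\SWbb(E,U)=0$.
\end{lem}

\begin{proof}
Choose a fiberwise metric for which each tube contains a product neck $\Sigma_j\times S^1\times[0,L]$, with $S^1$ of length $2\pi$, and which does not depend on $L$ off the necks. Take $\eta=\nu^+$. Given a solution over $U$, reducible or not, consider the closed form $G=iF_A-\nu$.

The necks have scalar curvature $2$, so by (i) the integrand in \eqref{eq:weitz} vanishes on them. Thus $\|G^+\|_{L^2}$ is bounded independently of $L$ and of the solution. The same holds for $[G]^2=(2\pi c-[\nu])^2$, by (ii) and because $c^2$ is fixed. By \eqref{eq:closed} it holds for $\|G\|_{L^2}$.

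On the other hand, on each sphere $\Sigma_j\times\mathrm{pt}$ in a neck, the integral of $|G|^2$ is at least $\langle[G],\Sigma_j\rangle^2/4\pi$. Integrating over $S^1\times[0,L]$ and using (iii), we get $\|G\|_{L^2}^2\ge\lambda L/2$. So there is no solution over $U$ when $L$ is large.
\end{proof}

\begin{pro}\label{pro:vanish}
Let $M=X_N$ with $N\ge k+2$. Then $\SWbb$ vanishes on the image of $s_{N-1,*}\circ\dots\circ s_{N-k-1,*}$.
\end{pro}

\begin{proof}
Mod 2 homology classes are represented by closed manifolds. So it suffices to show that $\SWbb(E,U)=0$ for all $U$ when $E$ contains $k+1$ disjoint copies of $B\times\mathring S$.

In the $j$-th copy take a constant tube around a sphere $\Sigma_j=S^2\times\mathrm{pt}$. There is a closed form $\nu_j$, supported in the interior of this copy of $\mathring S$, that equals the area form of $\Sigma_j$ on the tube. To obtain it, pull back the area form by the first projection $S\to S^2$, and subtract an exact form supported near the deleted disk.

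The bundle $(\widetilde B\times\R^{k+1})/\pm$ has rank $k+1$ over the $k$-manifold $\widetilde B/\pm$, so it has a nowhere zero section. Equivalently, there is a smooth map $t=(t_1,\dots,t_{k+1}):\widetilde B\to S^k$ with $t(b,-c)=-t(b,c)$. Put
\[
\nu=\epsilon\sum_jt_j\nu_j,\qquad \epsilon=\min(1/4,\,2/C).
\]
Condition (i) of Lemma~\ref{lem:neck} is clear. Condition (ii) holds on each $U$ because $c\cdot[\nu_j]$ is locally constant on $\widetilde B$. Finally, $\langle2\pi c-[\nu],\Sigma_j\rangle$ lies in $2\pi\Z-4\pi\epsilon t_j$, so its absolute value is at least $4\pi\epsilon|t_j|$. This gives (iii) with $\lambda=(4\pi\epsilon)^2$.
\end{proof}

\section{Calculation}\label{sec:calc}

\subsection{Multiple mapping tori}

Regard $S=\CP^1\times\CP^1$ as a compactification of $\mathbb C^2$, and let $\mathring S=S\setminus\{|z|<1\}$. Write $z=(z_1,z_2)=x+iy$ with $x,y\in\R^2$. Let $R_\theta$ be the rotation of $\R^2$ through the angle $\theta$, and let $\beta$ be a smooth function with $\beta(r)=0$ for $r\le3$ and $\beta(r)=\pi$ for $r\ge4$. Define
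\[
f(x+iy)=x+iR_{\beta(|z|)}y.
\]
For $|z|\ge4$ this is $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$. Hence $f$ extends to an element of $\Diff_\del(\mathring S)$, which acts by $-1$ on $H_2(\mathring S)$.

\begin{lem}\label{lem:reverse}
The diffeomorphism $f$ is conjugate to $f^{-1}$ in $\Diff_\del(\mathring S)$.
\end{lem}

\begin{proof}
The swap $(z_1,z_2)\mapsto(z_2,z_1)$ acts on both $x$ and $y$ by a reflection. A reflection conjugates $R_\theta$ to $R_{-\theta}$, so the swap conjugates $f$ to $f^{-1}$. Choose a smooth path $\gamma(r)\in SO(4)$ that is the identity for $r\le2$ and the swap for $r\ge3$. Then $u(z)=\gamma(|z|)z$ defines an element of $\Diff_\del(\mathring S)$. Since $f$ is the identity for $|z|\le3$, we still have $ufu^{-1}=f^{-1}$.
\end{proof}

A \emph{marking} $e$ of $\mathring M$ is a list of $k$ disjoint orientation-preserving smooth embeddings of $\mathring S$ in $\Int\mathring M$. Its \emph{core} $Y(e)$ is the closed manifold obtained from $M$ by replacing each copy of $\mathring S$ with a 4-disk. Thus $M\cong Y(e)\#kS$. The $k$ copies $f_1,\dots,f_k$ of $f$ commute, so they define a homomorphism $\Z^k\to\Diff_\del(\mathring M)$. Let
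\[
\tau(e)\in H_k(\BDiff_\del(\mathring M)^\delta;\Z)
\]
be the image of the fundamental class of $B\Z^k=T^k$.

\begin{lem}\label{lem:tau}
Let $e$ and $e'$ be markings of $\mathring M$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $2\tau(e)=0$.
\item If $Y(e)$ and $Y(e')$ are diffeomorphic, then $\tau(e)=\tau(e')$.
\item If $Y(e)$ and $Y(e')$ are homeomorphic, then $\tau(e)$ and $\tau(e')$ have the same image in $H_k(\BHomeo_\del(\mathring M)^\delta;\Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use three times that inner automorphisms act trivially on group homology. Conjugation by the first copy of $u$ takes $(f_1,f_2,\dots,f_k)$ to $(f_1^{-1},f_2,\dots,f_k)$. This reverses the orientation of $T^k$, so $\tau(e)=-\tau(e)$.

Each core contains $k+1$ disjoint parameterized disks: the $k$ new ones and the one deleted from $M$. By the disk theorem \cite{Pa}, a diffeomorphism $Y(e)\to Y(e')$ can be isotoped to match slight enlargements of these disks. It then induces $\psi\in\Diff_\del(\mathring M)$ with $\psi\circ e=e'$. Conjugation by $\psi$ proves (ii). The disk theorem also holds for collared disks in topological 4-manifolds, as a consequence of Quinn's annulus theorem \cite{Qu}. So the same argument proves (iii).
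\end{proof}

\subsection{Key calculation}

We need the following case of the gluing formula for families. Here $\SW(Y,c)$ is the ordinary Seiberg--Witten invariant, and $H^+$ denotes a maximal positive definite subbundle of the bundle of second cohomology groups of the fibers.

\begin{thm}[{Baraglia--Konno \cite[Theorem 1.1]{BK}}]\label{thm:BK}
Let $Y$ be a simply-connected closed smooth 4-manifold with $b^+(Y)\ge2$, and let $c\in H^2(Y;\Z)$ be characteristic with $d(c)=0$. Let $E'$ be a smooth oriented bundle with fiber $\#kS$ over a closed $k$-manifold $B$, containing a trivialized bundle of 4-disks. Form the fiberwise connected sum of $B\times Y$ and $E'$. For the class $(c,0)\in H^2(Y)\oplus H^2(\#kS)$, the number of points in a generic parameterized moduli space of this bundle is
\[
\SW(Y,c)\cdot\langle w_k(H^+(E')),[B]\rangle\pmod 2.
\]
\end{thm}

\begin{pro}\label{pro:calc}
Let $e$ be a marking whose core $Y$ is simply-connected with $b^+(Y)\ge2$. Then
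\[
\SWbb(\tau(e))=\sum_{\pm c}\SW(Y,c)\pmod2,
\]
where the sum has one term for each pair $\pm c$ of nonzero characteristic classes on $Y$ with $d(c)=0$.
\end{pro}

\begin{proof}
We must compute $\SWbb(E)$ for the multiple mapping torus $E\to T^k$ of $f_1,\dots,f_k$, whose fiber is $Y\#kS$. The sets $\CP^1\times\{|z_2|\ge5\}$ and $\{|z_1|\ge5\}\times\CP^1$ are preserved by $f$, which acts on each by a product of reflections. Hence each copy of $\mathring S$ provides two tubes in $E$. The $2k$ spheres of these tubes form a basis of $H_2(\#kS)$.

Let $U$ be a component of $\widetilde B/\pm$. For each of these spheres $\Sigma$, the integer $|\langle c,\Sigma\rangle|$ is constant on $U$. If it is nonzero for some $\Sigma$, then Lemma~\ref{lem:neck}, applied to that one tube with $\nu=0$, gives $\SWbb(E,U)=0$.

The remaining components are copies of $T^k$, one for each pair $\pm(c,0)$, where $c$ is a nonzero characteristic class on $Y$ with $d(c)=0$. Since $f_j$ acts by $-1$ on the $j$-th summand of $H^2(\#kS)$, the bundle $H^+(E')$ is the sum of the M\"obius line bundles of the $k$ circle factors. Thus $w_k(H^+(E'))\neq0$, and Theorem~\ref{thm:BK} gives $\SWbb(E,U)=\SW(Y,c)$.
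\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

A \emph{basic class} is a characteristic class with nonzero Seiberg--Witten invariant. The last ingredient is the following statement, proved in Section~\ref{sec:geo}.

\begin{thm}\label{thm:geo}
Let $X$ be a simply-connected closed smooth 4-manifold. For infinitely many $n$ there is a simply-connected closed smooth 4-manifold $Y$ with $b^+(Y)\ge2$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Y\#S$ is diffeomorphic to $X_{n+1}$;
\item $Y$ has exactly two basic classes $\pm K_Y\neq0$, and they satisfy $d(K_Y)=0$ and $\SW(Y,K_Y)=\pm1$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n\ge2$ and $Y$ as in Theorem~\ref{thm:geo}, and put $N=n+k$. Since $Y\#kS\cong X_N=X_n\#kS$, there are markings $e$ and $e'$ of $\mathring X_N$ with cores $Y$ and $X_n$. Define
\[
\alpha^\delta=\tau(e)-\tau(e'),
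\]
and let $\alpha$ be its image in $H_k(\BDiff_\del(\mathring X_N);\Z)$. By Lemma~\ref{lem:tau}(i), $2\alpha^\delta=0$.

The intersection forms of $Y$ and $X_n$ are indefinite and have the same rank, signature and parity. So $Y$ and $X_n$ are homeomorphic by Freedman's theorem \cite{Fr}, and Lemma~\ref{lem:tau}(iii) gives (a).

Regarded as markings of $\mathring X_{N+1}$, the lists $e$ and $e'$ have cores $Y\#S$ and $X_{n+1}$, which are diffeomorphic. Lemma~\ref{lem:tau}(ii) gives $s^\delta_{N,*}(\alpha^\delta)=0$, and (b) follows.

The manifold $X_n$ has no basic classes, being a connected sum of two manifolds with $b^+>0$ \cite{Wi}. Proposition~\ref{pro:calc} therefore gives $\SWbb(\alpha)=1$. Hence $\alpha$ and $\alpha^\delta$ have order exactly $2$, and Proposition~\ref{pro:vanish} gives (c). Passing from the discrete to the usual topology commutes with stabilization, so (c) holds for $\alpha^\delta$ too. This completes (d).
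\end{proof}

\section{Manifolds with one pair of basic classes}\label{sec:geo}

We now prove Theorem~\ref{thm:geo}. The \emph{type} of a 4-manifold records whether it is spin. We use the following published results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:BH} (Baykur--Hamada \cite[Theorem A]{BH}.) There is a relatively minimal Lefschetz fibration $W\to S^2$ of genus $g\ge3$ such that $W$ is simply-connected and has the same signature and type as $X$. We arrange that each fiber has at most one critical point, and denote a regular fiber by $F$.
\item\label{F:Go} (Thurston, Gompf \cite[Theorem 2.7(b)]{Go05}.) Fix an almost complex structure $J$ on $W$ for which the fibers are holomorphic, and let $K$ be its canonical class. If $v\in H^2(W;\R)$ is positive on all irreducible components of all fibers, then for large $t$ the class $v+tF$ contains a symplectic form taming $J$.
\item\label{F:Ta} (Taubes \cite{T94,T95}.) Let $(Y,\omega)$ be a closed symplectic 4-manifold with $b^+\ge2$ and canonical class $K_Y$. Then $\SW(Y,\pm K_Y)=\pm1$, and every basic class $c$ satisfies $|c\cdot[\omega]|\le K_Y\cdot[\omega]$. Note also that $c^2\ge K_Y^2$, because $d(c)\ge0=d(K_Y)$.
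\item\label{F:adj} (Adjunction inequality \cite{KM}, \cite[Theorem 2.4.8]{GS}.) Let $b^+(Y)\ge2$, and let $Z\subset Y$ be a homologically essential closed connected oriented surface of positive genus with $Z^2\ge0$. Then every basic class $c$ satisfies $|c\cdot Z|+Z^2\le-\chi(Z)$.
\item\label{F:Wa} (Wall \cite{Wa}.) Two simply-connected closed smooth 4-manifolds of the same signature and type become diffeomorphic after adding suitable numbers of copies of $S$ to each.
\end{enumerate}

A reducible fiber of $W$ consists of two surfaces of square $-1$, each of positive genus by relative minimality. This has two consequences. The intersection form is negative semidefinite on the span of all fiber components. Also, by the adjunction formula, $K\cdot F=2g-2$ and $K$ is positive on every fiber component. In particular \ref{F:Go} applies to $v=K$.

\subsection{The construction}

Choose a disk $\Delta\subset S^2$ of regular values, and identify its preimage with $F\times\Delta$. Some vanishing cycle is nonseparating, because $H_1(W)=0$ is the quotient of $H_1(F)$ by the vanishing cycles and one further element. Choose standard curves $a_1,b_1,\dots,a_g,b_g$ on $F$ such that $b_1$ is this vanishing cycle. Thus $a_i$ meets $b_i$ once and there are no other intersections.

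Let $T$ be a torus with an open disk removed, and let $x,y\subset T$ be circles meeting once. Let $\varphi$ be the product of the Dehn twists along $x$ and $y$, chosen to preserve an area form and to be the identity on a collar of $\del T$ disjoint from $x\cup y$. This is the monodromy of the trefoil knot. Cut $F\times T$ along $a_1\times T$ and reglue by $\mathrm{id}\times\varphi$. The result is a $T$-bundle $Q\to F$ with $\del Q=F\times S^1$.

\begin{defi}
Fix disjoint disks $\Delta_1,\Delta_2,\ldots\subset\Int\Delta$. For $h\ge0$, let $Y_h$ be obtained from $W$ by replacing each of $F\times\Delta_1,\dots,F\times\Delta_h$ with a copy of $Q$.
\end{defi}

Each copy of $Q$ contains the tori
\begin{equation}\label{eq:tori}
a_i\times x,\quad b_i\times y,\quad a_i\times y,\quad b_i\times x\qquad(2\le i\le g).
\end{equation}
They have square zero. For each $i$, the first two and the last two span hyperbolic planes, and all these planes are mutually orthogonal. Let $\Lambda\subset H^2(Y_h;\Z)$ be the lattice spanned by the tori in all $h$ copies. It is even and unimodular, of rank $4h(g-1)$ and signature zero. Collapsing the complement of the collar in $T$ to a point defines a map $Q\to F\times D^2$, and hence a map $p:Y_h\to W$ of degree one.

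\begin{lem}\label{lem:top}
The manifold $Y_h$ is simply-connected, and $H^2(Y_h;\Z)$ is the orthogonal sum $p^*H^2(W;\Z)\oplus\Lambda$. In particular $Y_h$ has the signature and type of $W$, and $b^+(Y_h)\ge2$ for $h\ge1$.
\end{lem}

\begin{proof}
The part of $Q$ over $b_1$ is the trefoil exterior. Its meridian $b_1\times\mathrm{pt}\subset\del Q$ is a vanishing cycle, so it is null-homotopic in $Y_h$. A meridian normally generates a knot group, so each copy of $\pi_1(T)$ maps trivially to $\pi_1(Y_h)$. By van Kampen's theorem, the quotient of $\pi_1(Y_h)$ by these images is $\pi_1(W)=1$.

The map $p^*$ preserves the intersection form. Its image is orthogonal to $\Lambda$, since $p$ sends the tori to circles. Both lattices are unimodular, and their ranks add up to $b_2(Y_h)$ because
\[
\chi(Y_h)-\chi(W)=h\,\chi(F)\bigl(\chi(T)-1\bigr)=4h(g-1).\qedhere
\]
\end{proof}

From now on we regard $H^2(W)$ as a subgroup of $H^2(Y_h)$, and we put
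\[
K_h=K+2hF.
\]

\begin{lem}\label{lem:symp}
If $w\in H^2(W;\R)$ contains a symplectic form taming $J$, then $Y_h$ has a symplectic form with cohomology class $w$ and canonical class $K_h$.
\end{lem}

\begin{proof}
The regular fibers are symplectic for the given form. By the symplectic neighborhood theorem, after an isotopy we may assume that near each $F\times\Delta_j$ the form is a sum of area forms of the two factors. Choose a $\varphi$-invariant area form on $T$ that agrees with that of $\Delta_j$ near the boundary and has the same total area. To do so, scale down an invariant form and adjust it on the collar. The product form on $F\times T$ descends to $Q$. We obtain a symplectic form $\omega_h$ on $Y_h$ with $[\omega_h]^2=w^2$, for which the tori \eqref{eq:tori} are Lagrangian.

Both $[\omega_h]$ and its canonical class vanish on Lagrangian tori, so they lie in $H^2(W;\R)$. They agree with $w$ and $K$ on surfaces in $W\setminus(F\times\Delta)$, and such surfaces span $F^\perp\subset H_2(W)$. Hence they equal $w+rF$ and $K+r'F$ for some $r,r'\in\R$. The equality $[\omega_h]^2=w^2$ gives $r=0$. The equality
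\[
(K+r'F)^2=2\chi(Y_h)+3\sign(Y_h)=K^2+8h(g-1)
\]
gives $r'=2h$.
\end{proof}

\subsection{Basic classes}

The square of a basic class is at least $K_h^2$, which grows linearly with $h$. We show that only a class with extremal value on $F$ can keep up.

\begin{pro}\label{pro:basic}
For all large $h$, the only basic classes of $Y_h$ are $\pm K_h$.
\end{pro}

\begin{proof}
Let $h\ge1$ and let $c$ be a basic class of $Y_h$. Below, $O(1)$ denotes a quantity bounded independently of $h$ and $c$.

\emph{Step 1: $c$ is a multiple of $F$ up to a bounded error.} By \ref{F:adj}, $c$ vanishes on the tori \eqref{eq:tori}, so $c\in H^2(W)$. Also $|c\cdot F|\le2g-2$. Fix connected surfaces $Z_i\subset W\setminus(F\times\Delta)$ whose classes form a basis of $F^\perp$. In the first copy of $Q$ fix a connected surface $Z$ of positive genus, with class in $\Lambda$, such that $Z^2+Z_i^2>0$ for all $i$. Apply \ref{F:adj} to the surface obtained by tubing $Z_i$ to $Z$. Since $c\cdot Z=0$, this gives $c\cdot Z_i=O(1)$.

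Fix one class $w$ as in Lemma~\ref{lem:symp}. Since $w\cdot F>0$, we can write
\[
c=c'+mF,\qquad c'\cdot w=0,\quad m\in\R.
\]
The numbers $c'\cdot Z_i=c\cdot Z_i$ determine $c'$ linearly, so $c'=O(1)$.

\emph{Step 2: $|c\cdot F|=2g-2$.} By \ref{F:Ta} we have $|m|\,F\cdot w\le K\cdot w+2h\,F\cdot w$, so $|m|\le2h+O(1)$. Therefore
\[
K^2+4h(2g-2)=K_h^2\le c^2=(c')^2+2m\,(c\cdot F)\le4h\,|c\cdot F|+O(1).
\]
For large $h$ this forces the integer $|c\cdot F|$ to equal $2g-2$. Replacing $c$ by $-c$ if necessary, we may assume that $\xi=K_h-c$ satisfies $\xi\cdot F=0$.

\emph{Step 3: $\xi=0$.} Let $v\in H^2(W;\R)$ be positive on all fiber components. By \ref{F:Go}, Lemma~\ref{lem:symp} and \ref{F:Ta}, for large $t$ we have
\[
\xi\cdot v=(K_h-c)\cdot(v+tF)\ge0.
\]
The inequality $\xi\cdot v\ge0$ persists if $v$ is only nonnegative on the components, since it applies to $v+\epsilon K$ for all $\epsilon>0$. By duality of polyhedral cones, $\xi$ is a nonnegative real combination of fiber components. Hence $\xi^2\le0$, and $K\cdot\xi>0$ unless $\xi=0$. But
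\[
0\le c^2-K_h^2=\xi^2-2K_h\cdot\xi=\xi^2-2K\cdot\xi.
\]
So $\xi=0$.
\end{proof}

\subsection{One stabilization}

\begin{lem}\label{lem:step}
There is a finite set $\mathcal R$ of simply-connected closed smooth 4-manifolds, each of signature zero and spin if $W$ is spin, such that for every $h\ge1$
\[
Y_h\#S\cong Y_{h-1}\#R_h\#2S\quad\text{for some }R_h\in\mathcal R.
\]
\end{lem}

\begin{proof}
Let $P=Q\cup(F\times D^2)$, a torus bundle over $F$. Then $Y_h$ is the fiber sum of $Y_{h-1}$ and $P$ along $F$. Attaching $F\times D^2\times[0,1]$ to $(Y_{h-1}\sqcup P)\times[0,1]$ gives a cobordism from $Y_{h-1}\sqcup P$ to $Y_h$. Each $i$-handle of $F$ contributes an $(i+1)$-handle. So the cobordism has one 1-handle, $2g$ handles of index 2, and one 3-handle. We describe the level $V$ just below the 3-handle in two ways.

\emph{From above.} The manifold $V$ is obtained from the simply-connected manifold $Y_h$ by surgery on a circle. It is therefore the connected sum of $Y_h$ with an $S^2$-bundle over $S^2$, and if $Y_h$ is not spin, both bundles give $Y_h\#S$ \cite[Section 5.2]{GS}.

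Suppose that $Y_h$, and hence $Y_{h-1}$, is spin. The vertical tangent bundle of $P$ is pulled back from the mapping torus of $\varphi$ on the closed torus. That is an oriented 3-manifold, so this bundle is spin, and $P$ is spin. Twisting by classes pulled back from $H^1(F;\Z/2)$, we can make the spin structures of $P$ and $Y_{h-1}$ agree on $F\times D^2$. Then the cobordism is spin, and so is $V$. In both cases $V\cong Y_h\#S$.

\emph{From below.} The manifold $V$ is obtained from $Y_{h-1}\#P$ by surgery on $2g$ circles. Each is a band sum of the two copies of some $a_i$ or $b_i$, one in $Y_{h-1}$ and one in $F\times D^2\subset P$. As $Y_{h-1}$ is simply-connected, this link is homotopic, and hence isotopic, to the link in $P$ with components $a_i\times\{p_i\}$ and $b_i\times\{q_i\}$. Here we take $p_1\ne q_1$ in the collar of $\del T$, and
\[
p_i\in x\setminus y,\qquad q_i\in y\setminus x\qquad(i\ge2).
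\]
Thus $V\cong Y_{h-1}\#P'$, where $P'$ is obtained from $P$ by surgery on a fixed link. Each component has two framings, so there are finitely many possibilities for $P'$.

For $i\ge2$, each of the tori $a_i\times x$ and $b_i\times y$ contains one component of the link and misses the others. Because $S^2$ is simply-connected, we can homotope the framing of that component so that its first vector is tangent to the torus. The surgery then replaces an annulus $S^1\times D^1\subset S^1\times D^3$ in the torus by the two disks $D^2\times S^0\subset D^2\times S^2$. The other two framing vectors trivialize the normal bundles of both the annulus and the disks. So the torus becomes an embedded sphere of square zero.

For each $i$ the two spheres meet transversely in one point, so a neighborhood of their union is a copy of $\mathring S$. The copies for $i=2$ and $i=3$ are disjoint. Hence $P'\cong R\#2S$, where we fix one such $R$ for each $P'$ that occurs. The stated properties of $R$ follow from $Y_h\#S\cong Y_{h-1}\#R\#2S$ and Lemma~\ref{lem:top}.
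\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Each use of Lemma~\ref{lem:step} consumes one copy of $S$ and returns two. By induction,
\[
Y_h\#S\cong W\#R_1\#\cdots\#R_h\#(h+1)S.
\]
Since $\mathcal R$ is finite, \ref{F:Wa} provides a number $r$ with two properties. First, for each $R\in\mathcal R$ we have $W\#R\#rS\cong W\#r'S$ for some $r'\ge r$. Second, $W\#rS\cong X_{r''}$ for some $r''$. If $h\ge r$, the first property removes the summands $R_j$ one at a time, and the second then gives $Y_h\#S\cong X_{n+1}$. Comparing Betti numbers,
\[
n=\tfrac12\bigl(b_2(W)-b_2(X)\bigr)+2h(g-1),
\]
which tends to infinity with $h$. This proves (i) for $Y=Y_h$ and all large $h$. Part (ii) follows from Proposition~\ref{pro:basic}, Lemma~\ref{lem:symp} and \ref{F:Ta}, since $K_h\cdot F=2g-2\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} D. Auckly and D. Ruberman, \emph{Families of diffeomorphisms, embeddings, and positive scalar curvature metrics via Seiberg--Witten theory}, arXiv:2501.11892.

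\bibitem{Ba} D. Baraglia, \emph{On the mapping class groups of simply-connected smooth 4-manifolds}, arXiv:2310.18819.

\bibitem{BK} D. Baraglia and H. Konno, \emph{A gluing formula for families Seiberg--Witten invariants}, Geom. Topol. 24 (2020), 1381--1456.

\bibitem{Bay} R. \.I. Baykur, \emph{Dissolving knot surgered 4-manifolds by classical cobordism arguments}, arXiv:1704.04491.

\bibitem{BH} R. \.I. Baykur and N. Hamada, \emph{Lefschetz fibrations with arbitrary signature}, J. Eur. Math. Soc. 26 (2024); arXiv:2010.11916.

\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.

\bibitem{FPS} R. Fintushel, B. D. Park and R. J. Stern, \emph{Reverse engineering small 4-manifolds}, Algebr. Geom. Topol. 7 (2007), 2103--2116.

\bibitem{FS} R. Fintushel and R. J. Stern, \emph{Families of simply connected 4-manifolds with the same Seiberg--Witten invariants}, Topology 43 (2004), 1449--1467.

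\bibitem{Fr} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem{GRW} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. 31 (2018), 215--264.

\bibitem{Go91} R. E. Gompf, \emph{Sums of elliptic surfaces}, J. Differential Geom. 34 (1991), 93--114.

\bibitem{Go05} R. E. Gompf, \emph{Locally holomorphic maps yield symplectic structures}, Comm. Anal. Geom. 13 (2005), 511--525.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Ha} J. L. Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. 121 (1985), 215--249.

\bibitem{K24} H. Konno, \emph{The homology of moduli spaces of 4-manifolds may be infinitely generated}, arXiv:2310.18695.

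\bibitem{K26} H. Konno, \emph{Diffeomorphism groups and gauge theory for families}, arXiv:2604.15087.

\bibitem{KL} H. Konno and J. Lin, \emph{Homological instability for moduli spaces of smooth 4-manifolds}, arXiv:2211.03043.

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994), 797--808.

\bibitem{LL} T.-J. Li and A.-K. Liu, \emph{Family Seiberg--Witten invariants and wall crossing formulas}, Comm. Anal. Geom. 9 (2001), 777--823.

\bibitem{Ma} R. Mandelbaum, \emph{Irrational connected sums and the topology of algebraic surfaces}, Trans. Amer. Math. Soc. 247 (1979), 137--156.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. 121 (2004), 1--34.

\bibitem{Pa} R. S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. 11 (1960), 274--277.

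\bibitem{Qu} F. Quinn, \emph{Ends of maps. III. Dimensions 4 and 5}, J. Differential Geom. 17 (1982), 503--521.

\bibitem{Ru98} D. Ruberman, \emph{An obstruction to smooth isotopy in dimension 4}, Math. Res. Lett. 5 (1998), 743--758.

\bibitem{Ru01} D. Ruberman, \emph{Positive scalar curvature, diffeomorphisms and the Seiberg--Witten invariants}, Geom. Topol. 5 (2001), 895--924.

\bibitem{T94} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994), 809--822.

\bibitem{T95} C. H. Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. 2 (1995), 9--13.

\bibitem{Wa} C. T. C. Wall, \emph{On simply-connected 4-manifolds}, J. London Math. Soc. 39 (1964), 141--149.

\bibitem{Wi} E. Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. 1 (1994), 769--796.

\end{thebibliography}

\end{document}
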